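\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Id}{\operatorname{Id}}
\allowdisplaybreaks

\title{The Exponential Law on Arbitrary Denjoy--Carleman Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a log-convex, derivation closed weight sequence, possibly
quasianalytic. We show that every finite dimensional $C^M$-manifold is
$C^M$-diffeomorphic to a closed real analytic submanifold of Euclidean space.
We deduce the exponential law $C^N(P,C^M(A,B))\cong C^{N,M}(P\times A,B)$ for
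compact $A$, arbitrary $B$, and every weight sequence $N$, assuming neither a
Riemann metric nor moderate growth. The group $\Diff^M(A)$ is a regular
$C^N$-Lie group if and only if $M_{j+k}\le C^{j+k}N_jM_k$. We also determine
which quasianalytic weight sequences are $\mathcal L$-intersections.
\end{abstract}

\maketitle

The exponential law identifies mappings on a product with mappings into a space
of mappings. Kriegl, Michor, and Rainer proved it for Denjoy--Carleman classes
$C^M$ on convenient vector spaces, with $M$ log-convex and of moderate growth.
They treated non-quasianalytic $M$ in \cite{KMRc}, quasianalytic
$\mathcal L$-intersections in \cite{KMRq}, and all such $M$ in \cite{KMRu}.
Schindl \cite{Sch} extended this to weight matrices. On vector spaces the law in
this form is thus settled, and moderate growth cannot be omitted from it.

On manifolds an obstacle remained. The manifold $C^M(A,B)$ is constructed in
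\cite[5.4]{KMRq} and \cite[Section 9]{KMRu} under the hypothesis that $B$ has a
Riemann metric of class $C^M$. The theorems on diffeomorphism groups rest on that
construction, and such a metric is also assumed in recent work such as
\cite{BP}. A quasianalytic manifold has no $C^M$ partitions of unity, so it is
not even clear that it carries a nonconstant $C^M$-function. For real analytic
manifolds this is the problem solved by Morrey \cite{Mor} and Grauert \cite{Gra}.
Whether every quasianalytic manifold has a compatible real analytic structure was
asked in \cite[5.1]{KMRq}. We answer this question and remove both the metric and
moderate growth.

\begin{maintheorem}
Let $M$ be a derivation closed weight sequence. Let $A$ and $B$ be finite
dimensional $C^M$-manifolds of positive dimension, with $A$ compact.
\begin{enumerate}
\item $B$ is $C^M$-diffeomorphic to a closed real analytic submanifold of
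$\R^{2\dim B+1}$.
\item $C^M(A,B)$ is a real analytic manifold. For every weight sequence $N$ and
every $C^N$-manifold $P$, possibly infinite dimensional,
\[
C^N(P,C^M(A,B))\cong C^{N,M}(P\times A,B).
\]
If $N=M$ has moderate growth, the right side is $C^M(P\times A,B)$.
\item $\Diff^M(A)$ is a $C^N$-Lie group if and only if
\[
M_{j+k}\le C^{j+k}N_jM_k\quad\text{for some $C$ and all }j,k,\tag{$*$}
\]
and in that case it is $C^N$-regular.
\end{enumerate}
\end{maintheorem}

Here $C^{N,M}$ is the class with weight $N$ in the first variable and $M$ in the
second; see (1.2). Part (1) also holds for Beurling classes (3.3). In (1.4) we
find the exact range of the main theorem of \cite{KMRq}: a quasianalytic $Q$ is an
$\mathcal L$-intersection if and only if $Q_k^{1/k}\ge c\log k$ for some $c>0$.
This proves the conjecture in \cite[1.9]{KMRq}.

Condition $(*)$ implies derivation closedness, and so does moderate growth. We do
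not know whether part (1) holds without this hypothesis.

The main work is in part (1). A quasianalytic manifold comes with no
complexification, so we use its bundle of infinite jets instead. This bundle has
a flat connection, Spencer's operator \cite{Spe}, which we write in the form
familiar from Fedosov quantization \cite{EW}. We weight the fibers by $M$ and
apply the $L^2$-method of H\"ormander \cite{Hor} and Andreotti--Vesentini
\cite{AV}. Log-convexity gives the positivity in a Bochner formula, and
quasianalyticity acts as completeness in the direction of the order of the jets.
For open subsets of $\R^n$, the quasianalytic Cousin problem was solved by other
means in \cite{DV}.

\section{Weight sequences and function classes}

\subsection{Weight sequences}
A \emph{weight sequence} is a sequence $M_k=\mu_0\mu_1\cdots\mu_k$ with
$1=\mu_0\le\mu_1\le\cdots$. It is log-convex, and by \cite[1.1]{KMRq}
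\[
M_jM_k\le M_{j+k},\qquad
M_pM_{k_1}\cdots M_{k_p}\le M_1^p\,M_{k_1+\dots+k_p}\quad(k_i\ge1).\tag{1}
\]
It is \emph{derivation closed} if $\mu_k\le C^k$, and of \emph{moderate growth}
if $(*)$ holds with $N=M$. Constants $C$ may change from line to line.

We use the following classical facts; see \cite[Section 1]{KMRq}. The class $C^M$
is stable under composition and has an inverse function theorem \cite{Kom}. It is
quasianalytic if and only if $\sum_{k\ge1}1/(k\mu_k)=\infty$; otherwise there are
$C^M$ partitions of unity. By \cite[Theorem 1]{Thi} there is
\[
\theta\in C^M(\R)\quad\text{with}\quad|\theta^{(k)}(0)|\ge k!\,M_k\text{ for all }k.\tag{2}
\]

\subsection{Function classes}
A smooth mapping $f(t,x)$ from an open subset of a product of two Banach spaces
to a Banach space is $C^{N,M}$ if on each compact set its Taylor coefficients
$f_{j,k}=\partial_t^j\partial_x^kf/(j!\,k!)$ satisfy
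\[
\|f_{j,k}\|\le C^{j+k+1}N_jM_k.
\]
Omitting the variable $t$ gives the class $C^M$. We have $C^{M,M}\subseteq C^M$,
with equality if $M$ has moderate growth.

For convenient vector spaces \cite{KM} we follow \cite[Section 4]{KMRu}. A smooth
mapping $f$ is $C^N$ if $\varphi\circ f|_{E_B}$ is $C^N$ for all continuous linear
functionals $\varphi$ and all Banach spaces $E_B$ spanned by closed absolutely
convex bounded sets. These mappings form a category. A \emph{$C^N$-plot} is a
$C^N$-mapping defined on an open subset of a Banach space. A mapping between
$C^N$-manifolds is $C^N$ if and only if it takes $C^N$-plots to $C^N$-plots.
\emph{Real analytic} means $C^N$ for the constant sequence $N_k=1$. Finite
dimensional manifolds are Hausdorff, second countable, and without boundary.

\begin{lemma}
For each weight sequence $M$ there is a weight sequence $M'$ with
$M_k\le M'_k\le e^kM_k$ and
\[
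\frac1{\mu'_k}-\frac1{\mu'_{k+1}}\le\frac1k\quad(k\ge1).\tag{1}
\]
\end{lemma}

\begin{proof}
Put $1/\mu'_k:=\min_{l\ge k}\bigl(1/\mu_l+\sum_{k\le i<l}1/i\bigr)$. Then
$1/\mu'_k=\min\{1/\mu_k,\,1/\mu'_{k+1}+1/k\}$. Hence $\mu'\ge\mu$, the sequence
$\mu'$ is increasing, and (1) holds.

For $t\ge1$ let $I_t:=\{1\le j\le k:\mu_j\le t<\mu'_j\}$. If $j=\min I_t$, there
is $l\ge j$ with $1/\mu_l+\sum_{j\le i<l}1/i<1/t$. Then $\mu_l>t$, so
$I_t\subseteq[j,l)$ and $\#I_t\le k/t$. Thus
$\log(M'_k/M_k)=\int_1^\infty\#I_t\,dt/t\le k$.
\end{proof}

Let $\mathcal F^M$ be the space of sequences with $|f_k|\le C^{k+1}k!\,M_k$, and let
$\mathcal L(Q)$ be the set of non-quasianalytic log-convex $L\ge Q$. A
quasianalytic $Q$ is an \emph{$\mathcal L$-intersection} if
$\mathcal F^Q=\bigcap_{L\in\mathcal L(Q)}\mathcal F^L$. The next result is not
needed later. Its necessity part is known (\cite{Rud}, \cite[1.8]{KMRq},
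\cite[2.8]{NRS}), and the interpolation in the proof is adapted from
\cite[1.6]{KMRq}.

\begin{theorem}
Let $Q$ be a quasianalytic weight sequence and
$\hat Q_k:=\max\{Q_k,(\log(k+e))^k\}$. Then
$\bigcap_{L\in\mathcal L(Q)}\mathcal F^L=\mathcal F^{\hat Q}$. So $Q$ is an
$\mathcal L$-intersection if and only if $\liminf Q_k^{1/k}/\log k>0$.
\end{theorem}

\begin{proof}
By \cite[1.8]{KMRq}, $(\log(k+e))^k\le C^{k+1}L_k$ for every non-quasianalytic
log-convex $L$. This gives the inclusion $\supseteq$.

Let $f\notin\mathcal F^{\hat Q}$. Choose $0=k_0<k_1<\cdots$ such that
$|f_{k_j}|\ge j^{3k_j}k_j!\,\hat Q_{k_j}$ for $j\ge1$, and such that
$\beta_j:=j^2\hat Q_{k_j}^{1/k_j}$ satisfies $\beta_{j+1}\ge\beta_j^{k_j}$. Let
$L_0=1$ and $L_{k_j}=\beta_j^{k_j}$, and interpolate $\log L$ linearly. The slope
on $[k_{j-1},k_j]$ lies between $\log\beta_j$ and $k_j\log\beta_j$, so $L$ is
log-convex. Since $\log Q$ is convex, $L\ge Q$. Moreover,
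\[
\sum_k\frac{L_{k-1}}{kL_k}\le\sum_j\frac{1+\log k_j}{\beta_j}\le\sum_j\frac2{j^2}.
\]
So $L\in\mathcal L(Q)$. As $|f_{k_j}|\ge j^{k_j}k_j!\,L_{k_j}$, we have
$f\notin\mathcal F^L$.
\end{proof}

All the sequences $Q^{\delta,n}$ of \cite[1.9]{KMRq} satisfy
$Q^{\delta,n}_k\ge(\log k)^k$. So they are $\mathcal L$-intersections, as
conjectured there.

\section{Working up to the embedding theorem: an estimate for jets}

In this section $M$ is a derivation closed weight sequence satisfying (1.3.1).

\subsection{A Hilbert space of formal power series}
Let $\mathcal P^k$ be the space of homogeneous polynomials of degree $k$ in
$y\in\R^n$, with the $O(n)$-invariant norm of symmetric tensors. The monomials are
orthogonal, and $|y^\alpha|^2=\alpha!/|\alpha|!$. Write
$\partial_a=\partial/\partial y_a$. Multiplication $Z_a$ by $y_a$ has norm at most
$1$, and its adjoint is $Z_a^\dagger=\frac1k\partial_a$ on $\mathcal P^k$ (zero on
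$\mathcal P^0$). On $\mathcal P^k$ the Leibniz rule gives, as in \cite{Arv},
\[
(k+1)Z_b^\dagger Z_a=\delta_{ab}+kZ_aZ_b^\dagger,\qquad\text{hence}\qquad
\|[Z_b^\dagger,Z_a]\|\le\frac2{k+1}.\tag{1}
\]

Let $H$ be the Hilbert space of series $u=\sum u_k$, $u_k\in\mathcal P^k$, with
\[
|u|_H^2:=\sum_k|u_k|^2/M_k^2<\infty.
\]
Its inner product is $\langle\,,\rangle$ and its adjoints are denoted by $*$. Let
$\Lambda$ be multiplication by $\lambda_k:=\sqrt{k+1}\,\mu_k$ in degree $k$.

A \emph{monomial field of order $m$} is an operator $V=M_{m-1}y^\alpha\partial_a$
with $|\alpha|=m$, where $M_{-1}:=1$. After the isometry $u_k\mapsto u_k/M_k$ it
acts on $\mathcal P^k$ as
\[
k\,\gamma_m(k)\,Z^\alpha Z_a^\dagger,\qquad\gamma_0(k)=\mu_k,\qquad
\gamma_m(k)=\prod_{i=1}^{m-1}\frac{\mu_i}{\mu_{k+i}}\le1\quad(m\ge1).\tag{2}
\]

\begin{lemma}
Let $V,W$ be monomial fields of orders $m,l$, and let $u,u',v_1,\dots,v_n$ be
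polynomials. Then, with an absolute constant $C$,
\begin{align*}
|\langle Vu,u'\rangle|&\le|\Lambda u|_H|\Lambda u'|_H&&\text{if }m\ge1,\tag{1}\\
|\langle W^*u,V^*u'\rangle-\langle Vu,Wu'\rangle|
&\le C(m+l)^2|\Lambda u|_H|\Lambda u'|_H&&\text{if }m+l\ge1,\tag{2}
\end{align*}
and
\[
\Bigl|\sum_j\partial_j^*v_j\Bigr|_H^2-\sum_{i,j}\langle\partial_iv_j,\partial_jv_i\rangle
\ge\frac12\sum_j|\Lambda v_j|_H^2.\tag{3}
\]
\end{lemma}

\begin{proof}
We use the isometry of (2.1). Part (1) follows from $k\le\lambda_k\lambda_{k+m-1}$.

(2) By symmetry assume $l\ge m$, so $l\ge1$. The operator $VW^*-W^*V$ maps degree
$k$ to degree $k':=k+m-l$. It suffices to bound its norm in degree $k$ by
$Cl^2\lambda_k\lambda_{k'}$. Let $V$ and $W$ belong to $y^\alpha\partial_a$ and
$y^\beta\partial_b$, and put $j:=k-l+1$. Then
\begin{align*}
VW^*&=j^2\gamma_m(j)\gamma_l(j)\,W_1,&W_1&:=Z^\alpha Z_a^\dagger Z_b(Z^\beta)^\dagger,\\
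W^*V&=kk'\gamma_m(k)\gamma_l(k')\,W_2,&W_2&:=Z_b(Z^\beta)^\dagger Z^\alpha Z_a^\dagger,
\end{align*}
where terms with a nonpositive index vanish. Both scalar factors are at most
$k^2\mu_k$. This settles the case $k\le2l$.

Let $k>2l$. Then $j,k'\in[k-l,k]$ and $k-l>\max\{l,k/2\}$. Moving every $Z^\dagger$
to the right turns $W_1$ and $W_2$ into the same word. This takes $1+ml$
transpositions, all in degrees at least $k-l$. So (2.1.1) gives
$\|W_1-W_2\|\le8l^2/k$.

For the scalar factors, note first that $|j^2-kk'|\le2lk$. For $s,t\in[k-l,k]$
and $i\ge0$, (1.3.1) gives $|1/\mu_{s+i}-1/\mu_{t+i}|\le2l/k$. The factors in
(2.1.2) are at most $1$, and $\mu_i\le\mu_{k'}$ for $i\le l$. Therefore
\[
|\gamma_p(s)-\gamma_p(t)|\le2l^2\mu_{k'}/k\qquad(1\le p\le l).
\]
If $m=0$, we have instead
\[
|\gamma_0(j)-\gamma_0(k)|\le\mu_k-\mu_{k'}
=\mu_k\mu_{k'}\Bigl(\frac1{\mu_{k'}}-\frac1{\mu_k}\Bigr)\le2l\mu_k\mu_{k'}/k.
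\]
So the scalar factors differ by at most $6l^2k\mu_k\mu_{k'}$. Altogether the norm
is at most $14l^2k\mu_k\mu_{k'}\le28l^2\lambda_k\lambda_{k'}$.

(3) Different degrees do not interact, so let all $v_j\in\mathcal P^k$. Put
$|v|^2=\sum|v_j|^2$, $q=|\sum Z_jv_j|^2$, and
$\sigma=\sum(Z_i^\dagger v_j,Z_j^\dagger v_i)$. By (2.1.1),
$(k+1)q=|v|^2+k\sigma$. The left side of (3) equals
\[
(k+1)^2\mu_{k+1}^2q-k^2\mu_k^2\sigma
=k\mu_k^2|v|^2+(k+1)\bigl((k+1)\mu_{k+1}^2-k\mu_k^2\bigr)q.
\]
By log-convexity this is at least $k\mu_k^2|v|^2$. For $k=0$ it equals
$\mu_1^2|v|^2$.
\end{proof}

\subsection{The flat connection on jets}
Let $X$ be a $C^M$-manifold of dimension $n\ge1$. Choose a locally finite atlas
$(\phi_i)$ and a subordinate \emph{smooth} partition of unity $(\chi_i)$ with
compact supports. For $x'$ near $x$ put
\[
\ell_x(x'):=\sum_i\chi_i(x)\,d\phi_i(x)^{-1}\bigl(\phi_i(x')-\phi_i(x)\bigr)\in T_xX.
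\]
Then $\ell_x(x)=0$ and $d\ell_x(x)=\Id$. Let $e_x$ be the local inverse of
$\ell_x$. For smooth $f$ let $Jf(x)$ be the Taylor series of $f\circ e_x$ at $0$.
Thus $Jf$ is a section of $\prod_kS^kT^*X$.

The map $(x,y)\mapsto(x,e_x(y))$ identifies a neighborhood of the zero section of
$TX$ with a neighborhood of the diagonal. Let $D$ be the exterior derivative in
$x$ with $x'=e_x(y)$ held fixed. In induced coordinates on $TX$,
\[
D=\sum_jdx_j\wedge\Bigl(\partial_{x_j}+\sum_aE_j^a(x,y)\partial_a\Bigr),\qquad
E_j(x,y)=(\partial_{x_j}\ell_x)(e_x(y)),
\]
and $E_j^a(x,0)=-\delta_{ja}$. Expanding in $y$, we let $D$ act on forms with
values in $\prod_kS^kT^*X$. The component of $Du$ of degree $k$ in $y$ involves
only $u_0,\dots,u_{k+1}$, so distributional coefficients are allowed. By
construction,
\[
D^2=0,\qquad DJf=0.
\]

Locally uniformly in $x$, the maps $\ell_x$, $E_j(x,\cdot)$, and
$\partial_{x_i}E_j(x,\cdot)$ satisfy $C^M$-estimates. To see this near $x_0$,
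replace the finitely many relevant $\chi_i(x)$ by independent variables $t_i$.
Then $\ell$ becomes a $C^M$-mapping of $(t,x,x')$, since $M$ is derivation closed.
By the inverse function theorem, $e$ becomes a $C^M$-mapping of $(t,x,y)$. By the
chain rule, $E_j$ and $\partial_{x_i}E_j$ are finite sums of smooth functions of
$x$ times $C^M$-mappings of $(t,x,y)$ evaluated at $t=\chi(x)$.

For a smooth Riemann metric $g$ with Levi-Civita connection $\nabla$ we can write
\[
D=d^\nabla+R,\qquad R=\sum_{m\ge0}R^{(m)}.
\]
Here $R^{(m)}$ is a section of $T^*X\otimes S^mT^*X\otimes TX$, that is, a
$1$-form whose values are vector fields homogeneous of degree $m$ in $y$. We have
$R^{(0)}_j=-\partial_j$, and only $R^{(1)}$ depends on $g$.

Fix a complete smooth metric $\bar g$, and mark the objects belonging to it by a
bar. By the estimates above and derivation closedness, there is a continuous
$\rho\ge1$ on $X$ with
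\[
|\bar R^{(m)}|_{\bar g}+|\bar\nabla\bar R^{(m)}|_{\bar g}\le\rho^mM_{m-1}\qquad(m\ge1).\tag{1}
\]

\begin{lemma}
Let $\eta>0$ and $s\in\R$, and let $\ep_0:X\to(0,1]$ be continuous. There is a
smooth $\ep$ with $0<\ep\le\ep_0$ such that the complete metric
$g=\ep^{-2}\bar g$ and the function $\psi=s\log\ep$ satisfy
\[
|R^{(m)}|_g+|\nabla R^{(m)}|_g\le\eta^mM_{m-1}\quad(m\ge1),\qquad
|\mathrm{Riem}|_g+|\nabla^2\psi|_g\le\eta.\tag{1}
\]
\end{lemma}

\begin{proof}
Take $\ep=\sum c_i\chi_i$ with small $c_i>0$. In this way
$\ep+|d\ep|_{\bar g}+|\bar\nabla d\ep|_{\bar g}$ can be made smaller than any given
positive continuous function.

The $g$-norm of a tensor with $p$ covariant and $q$ contravariant indices is
$\ep^{p-q}$ times its $\bar g$-norm. The tensor $\Gamma=\nabla-\bar\nabla$ is linear
in $d\log\ep$. Put $\omega=|d\ep|_{\bar g}^2+\ep|\bar\nabla d\ep|_{\bar g}$. Then
\begin{gather*}
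|\Gamma|_g\le C|d\ep|_{\bar g},\qquad|\nabla\Gamma|_g\le C\omega,\qquad
|\nabla^2\psi|_g\le C|s|\omega,\\
|\mathrm{Riem}|_g\le C\bigl(\ep^2|\overline{\mathrm{Riem}}|_{\bar g}+\omega\bigr).
\end{gather*}
If $|d\ep|_{\bar g}\le1$, then (2.3.1) gives
\[
|\bar R^{(m)}|_g+|\nabla\bar R^{(m)}|_g\le C(m+2)(\ep\rho)^mM_{m-1}.
\]
Here $C$ depends only on $n$. Since $R^{(1)}=\bar R^{(1)}+\Gamma$ and
$R^{(m)}=\bar R^{(m)}$ for $m\ge2$, the lemma follows.
\end{proof}

Using $g$-orthonormal frames, we form the Hilbert bundle with fiber $H$. Let
$\mathcal H^q$ be the space of $q$-forms with values in this bundle which are
square integrable for $e^{-\psi}d\mathrm{vol}_g$, with norm $\|\cdot\|$. A
\emph{test form} is a smooth, compactly supported form of bounded degree in $y$.
The formal adjoint of $D$ on test $1$-forms is $D^*v=\delta v+\sum R_j^*v_j$, where
$\delta v=-\sum(\nabla_j-\psi_j)v_j$.

\begin{proposition}
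There is $\eta=\eta(n)>0$ such that {\rm(2.4.1)} implies, for all test $1$-forms $v$,
\[
\|v\|^2\le\|\Lambda v\|^2\le4\bigl(\|Dv\|^2+\|D^*v\|^2\bigr).
\]
\end{proposition}

\begin{proof}
All constants in this proof depend only on $n$. For $m\ge1$, the components of
$R^{(m)}$ and $\nabla R^{(m)}$ in an orthonormal frame are linear combinations of
monomial fields of order $m$. By (2.4.1), the absolute values of the coefficients
sum to at most $(C\eta)^m$. For small $\eta$ all series below therefore converge.

Put $D_iv_j=\nabla_iv_j+R_iv_j$, where $\nabla_iv_j$ denotes the components of
$\nabla v$. Then
$|Dv|_H^2=\sum|D_iv_j|_H^2-\sum\langle D_iv_j,D_jv_i\rangle$. We drop the first
sum and obtain $\|Dv\|^2+\|D^*v\|^2\ge I_1+I_2+I_3$, where
\begin{align*}
I_1&=\int|\delta v|_H^2-\sum\langle\nabla_iv_j,\nabla_jv_i\rangle
=\int\sum\bigl\langle[\nabla_j,\nabla_i]v_j+\psi_{ij}v_j,\,v_i\bigr\rangle,\\
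I_2&=2\int\sum\langle\delta v,R_j^*v_j\rangle-\sum\langle\nabla_iv_j,R_jv_i\rangle
=2\int\sum\bigl\langle(\nabla_iR_j)v_i,\,v_j\bigr\rangle,\\
I_3&=\int\sum\bigl(\langle R_j^*v_j,R_i^*v_i\rangle-\langle R_iv_j,R_jv_i\rangle\bigr).
\end{align*}
The second expressions for $I_1$ and $I_2$ come from integration by parts.

The curvature acts on polynomials by vector fields of order $1$, and
$\nabla R^{(0)}=0$. Hence (2.2.1) gives $|I_1|+|I_2|\le C\eta\|\Lambda v\|^2$. The
terms of $I_3$ which involve only $R^{(0)}$ contribute at least
$\frac12\|\Lambda v\|^2$, by (2.2.3). By (2.2.2) the other terms are bounded in
total by
\[
C\sum_{m+l\ge1}(m+l)^2(C\eta)^{m+l}\,\|\Lambda v\|^2.
\]
For small $\eta$ we get $I_1+I_2+I_3\ge\frac14\|\Lambda v\|^2$.
\end{proof}

\begin{theorem}
Let $M$ be quasianalytic, and let {\rm(2.4.1)} hold with $\eta=\eta(n)$. For each
$w\in\mathcal H^1$ with $Dw=0$ there is $u\in\mathcal H^0$ with $Du=w$ and
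$\|u\|\le2\|w\|$.
\end{theorem}

\begin{proof}
Let $T:\mathcal H^0\to\mathcal H^1$ and $S:\mathcal H^1\to\mathcal H^2$ be the maximal
operators defined by $D$. They are closed and densely defined, and the range of $T$
lies in $\ker S$. We claim that test forms are dense in
$\operatorname{dom}T^*\cap\operatorname{dom}S$ for the graph norm.

For $\tau>0$ let $\kappa_\tau$ be multiplication in degree $k$ by
\[
\kappa_\tau(k):=\max\Bigl\{0,\;1-\tau\sum_{i=1}^k\frac1{i\mu_i}\Bigr\}.
\]
By quasianalyticity this vanishes for large $k$. Also $\kappa_\tau\to\Id$ strongly
as $\tau\to0$. By (2.1.2), $\|[\partial_a,\kappa_\tau]\|\le\tau$, and
$\|[V,\kappa_\tau]\|\le(m-1)\tau$ for a monomial field $V$ of order $m\ge1$. So
$[D,\kappa_\tau]=[R,\kappa_\tau]$ is bounded, with norm at most $C\tau$. Therefore
$\kappa_\tau$ preserves the domains of $T$, $S$, and $T^*$, and
\[
S\kappa_\tau v=\kappa_\tau Sv+[R,\kappa_\tau]\wedge v,\qquad
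T^*\kappa_\tau v=\kappa_\tau T^*v-[R,\kappa_\tau]^*v.
\]
So $\kappa_\tau v\to v$ in the graph norm, and we may assume that $v$ has bounded
degree.

Since $g$ is complete, there are compactly supported cutoff functions on $X$ which
tend to $1$ and whose gradients tend uniformly to $0$. So we may also assume that
$v$ has compact support. On forms of a fixed bounded degree, $R$ and $R^*$ are
bounded. Hence $d^\nabla v$ and $\delta v$ are square integrable. By ellipticity,
$v$ is a section of Sobolev class $W^{1,2}$ of a bundle of finite rank. It is a
limit in $W^{1,2}$ of test forms of the same degree, and these converge in the
graph norm. This proves the claim.

By (2.5) we now have $\|v\|^2\le4(\|T^*v\|^2+\|Sv\|^2)$ on
$\operatorname{dom}T^*\cap\operatorname{dom}S$, and we conclude as in \cite{Hor}. Let
$v\in\operatorname{dom}T^*$, and let $v'$ be its projection to $\ker S$. Then
$T^*v'=T^*v$, so $|(w,v)|=|(w,v')|\le2\|w\|\,\|T^*v\|$. By the Hahn--Banach theorem
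there is $u$ with $\|u\|\le2\|w\|$ and $(w,v)=(u,T^*v)$ for all such $v$. This means
$Tu=w$.
\end{proof}

\section{Real analytic structures on Denjoy--Carleman manifolds}

\begin{theorem}[Approximation]
Let $M$ be a derivation closed weight sequence, $X$ a finite dimensional
$C^M$-manifold, and $r\in\mathbb N$. Then $C^M(X,\R)$ is dense in $C^\infty(X,\R)$
for the Whitney $C^r$-topology.
\end{theorem}

\begin{proof}
If $M$ is not quasianalytic, use a $C^M$ partition of unity and polynomial
approximation in charts. So let $M$ be quasianalytic, and let $n=\dim X\ge1$. By
(1.3) we may assume (1.3.1) without changing the class.

Let $f_0\in C^\infty(X,\R)$ and $p:=r+n+1$. Put
\[
\sigma:=\sum_{k\le p}(Jf_0)_k,\qquad w:=D\sigma.
\]
Then $Dw=0$. Since $DJf_0=0$, we have $w_k=0$ for $k<p$. For $k>p$ we have
$w_k=\sum_{i=1}^p\bar R^{(k-i+1)}\sigma_i$. By (2.3.1) there is a continuous
$\rho_1\ge1$ with $|w_k|_{\bar g}\le\rho_1^{k+1}M_k$ for all $k$.

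Choose a continuous $\ep_0>0$ with $\ep_0\rho_1\le\frac12$ and
$\int\ep_0^2\rho_1^{2p+2}\,d\mathrm{vol}_{\bar g}\le\frac1{16}$. Any smaller $\ep_0$
will do as well. Apply (2.4) with $\eta=\eta(n)$ and $s=2p-n$, so that
$e^{-\psi}d\mathrm{vol}_g=\ep^{-2p}d\mathrm{vol}_{\bar g}$. Since
$|w_k|_g=\ep^{k+1}|w_k|_{\bar g}$, we get $|w|_H\le2(\ep\rho_1)^{p+1}$, and hence
$\|w\|\le\frac12$. By (2.6) there is $u$ with $Du=w$ and
\[
\sum_k\frac1{M_k^2}\int\ep^{2k-2p}\,|u_k|_{\bar g}^2\,d\mathrm{vol}_{\bar g}\le1.\tag{1}
\]
Put $F:=\sigma-u$ and $f:=F_0$. Then $DF=0$.

\emph{The function $f$ is smooth and $F=Jf$.} In coordinates, $DF=0$ expresses
$\partial_{x_j}F_k$ linearly through $F_1,\dots,F_{k+1}$, with smooth coefficients.
All $F_k$ are locally square integrable. By induction they lie in all local Sobolev
spaces, so they are smooth. The series $F-Jf$ is annihilated by $D$ and has no
constant term. If it were nonzero, its component of lowest degree would be
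annihilated by all $\partial_j$, which is impossible.

\emph{The function $f$ is $C^M$.} Let $K$ be a compact ball in a chart. By (1),
$\|F_i\|_{L^2(K)}\le C^{i+1}M_i$. The Taylor series of $f$ at $x$ is the composite
of $F(x)$ with that of $\ell_x$. So for $k\ge1$,
\[
\frac{f^{(k)}(x)}{k!}=\sum_{i=1}^k\ \sum_{\substack{k_1+\dots+k_i=k\\k_1,\dots,k_i\ge1}}
F_i(x)\Bigl(\frac{\ell_x^{(k_1)}(x)}{k_1!},\dots,\frac{\ell_x^{(k_i)}(x)}{k_i!}\Bigr).
\]
The estimates for $\ell_x$ in (2.3), together with (1.1.1), give
$\|f^{(k)}\|_{L^2(K)}\le C^{k+1}k!\,M_k$. By Sobolev's inequality and derivation
closedness, a bound of the same form holds in the supremum norm.

\emph{The function $f$ is close to $f_0$.} For $k<p$ we have $J(f_0-f)_k=u_k$ and
$\ep^{2k-2p}\ge\ep_0^{-2}$. So (1) gives
\[
\|f-f_0\|_{C^r(K)}\le C_K\|f-f_0\|_{W^{p-1,2}(K)}\le C'_K\max_K\ep_0,
\]
with constants independent of $\ep_0$ and $\ep$. Let $K$ run through a locally
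finite cover of $X$. Since $\ep_0$ can be taken below any positive continuous
function, the theorem follows.
\end{proof}

\begin{theorem}[Embedding]
Let $M$ be a derivation closed weight sequence. Every $C^M$-manifold $X$ of
dimension $n$ is $C^M$-diffeomorphic to a closed real analytic submanifold of
$\R^{2n+1}$. In particular, $X$ has a $C^M$ Riemann metric. Two finite dimensional
$C^M$-manifolds which are smoothly diffeomorphic are $C^M$-diffeomorphic.
\end{theorem}

\begin{proof}
By Whitney \cite{Whi} there is a smooth diffeomorphism $f_0$ of $X$ onto a closed
real analytic submanifold $X_0\subseteq\R^{2n+1}$. Let $\pi$ be the real analytic
nearest point retraction of a tubular neighborhood onto $X_0$. By (3.1) we can
approximate $f_0$ in the Whitney $C^1$-topology by a $C^M$-mapping $f$.
Diffeomorphisms form an open set in this topology \cite[2.1.7]{Hir}. So for a close
approximation, $\pi\circ f:X\to X_0$ is a diffeomorphism. It is $C^M$, and so is its
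inverse by the inverse function theorem. For the last assertion, use the same $X_0$
for both manifolds.
\end{proof}

The Beurling class $C^{(M)}$ consists of the smooth $f$ with
$(\sup_K\|f^{(k)}\|/(k!\,M_k))^{1/k}\to0$ for all compact $K$. We reduce it to the
Roumieu case in the usual way; compare \cite[2.4]{NRS}.

\begin{corollary}
If $M$ is derivation closed and $\mu_k\to\infty$, then {\rm(3.2)} holds with
$C^{(M)}$ in place of $C^M$.
\end{corollary}

\begin{proof}
Take a countable atlas, and exhaust the domains of the chart changes by countably
many compact sets. A diagonal argument gives a decreasing null sequence
$\delta_k\le1$ such that, on each of these sets, the chart change $\phi$ satisfies
$\|\phi^{(k)}\|\le k!\,\delta_k^kM_k$ for large $k$. Put
$\nu_k:=\max\{1,\delta_1\mu_1,\dots,\delta_k\mu_k\}$ and $N_k:=\nu_1\cdots\nu_k$. Then
$N_k\ge\delta_k^kM_k$, $\nu_k\le\mu_k$, and $\nu_k/\mu_k\to0$. So $N$ is derivation
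closed, the atlas is a $C^N$-atlas, and $C^N\subseteq C^{(M)}$. Apply (3.2) to $N$.
\end{proof}

\subsection{Remark}
In \cite[5.1]{KMRq} it is suggested to obtain (3.2) from a conjecture: that real
analytic functions are dense in $C^Q(X,\R)$ for the Whitney $C^Q$-topology. That
topology is not specified there. Suppose that, as usual, it prescribes a
$0$-neighborhood in $C^Q(K_i)$ for each member of a locally finite family of compact
sets $K_i$. Then for quasianalytic $Q$ and $X=\R$ it is discrete, so the conjecture
fails whenever $C^Q$ is larger than the real analytic class.

To see this, multiply the quotients $\mu_k$ of $Q$ by $1+\sum_{j=1}^k1/(j\mu_j)$. By
the Abel--Dini theorem the resulting sequence $Q'$ is quasianalytic, and
$(Q_k/Q'_k)^{1/k}\to0$. So the bounds $|f^{(k)}|\le k!\,Q'_k$ define a
$0$-neighborhood on each compact interval. By the Arzel\`a--Ascoli theorem and
quasianalyticity, there are $\ep_i>0$ such that these bounds on $[0,i+1]$, together
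with $|f|\le\ep_i$ on $[i,i+1]$, force $|f|\le1/i$ on $[0,1]$. Only $f=0$ satisfies
all these conditions.

\section{The exponential law without moderate growth}

\begin{lemma}
Let $L,M,N$ be weight sequences, and let $g(t,x)$ be $C^{N,M}$.
\begin{enumerate}
\item If $L_{j+k}\le C^{j+k}N_jM_k$ and $f$ is $C^{N,L}$, then $f(t,g(t,x))$ is
$C^{N,M}$. In particular this holds for every real analytic $f$.
\item If $\alpha$ is $C^N$ and $\beta$ is $C^M$, then $g(\alpha(t),\beta(x))$ is
$C^{N,M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the formula of Fa\`a di Bruno, the Taylor coefficient of order $(j,k)$ is the
symmetrization of a sum of at most $C^{j+k}$ terms
$f_{a,p}(g_{a_1,b_1},\dots,g_{a_p,b_p})$. Here $(a_i,b_i)\ne(0,0)$, $a+\sum a_i=j$,
and $\sum b_i=k$. On a compact set such a term is bounded by
$C^{j+k+1}N_aL_p\prod N_{a_i}M_{b_i}$.

Let $p_0$ be the number of $i$ with $b_i=0$; for these, $a_i\ge1$. We have
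$L_p\le C^pN_{p_0}M_{p-p_0}$. By (1.1.1),
\[
N_a\,N_{p_0}\prod_iN_{a_i}\le N_1^{p_0}N_j,\qquad
M_{p-p_0}\prod_iM_{b_i}\le M_1^{p-p_0}M_k.
\]
Since $p\le j+k$, the assertion follows.

(2) Apply the formula of Fa\`a di Bruno and (1.1.1) in each variable separately.
\end{proof}

Let $A$ be a compact $C^M$-manifold or a compact interval. Cover it by finitely
many compact coordinate balls. Let $\mathcal E_\rho$ be the Banach space of smooth
$f:A\to\R^d$ for which $\|f^{(k)}\|/(\rho^kk!\,M_k)$ is bounded on these balls,
uniformly in $k$. Then $\mathcal E:=C^M(A,\R^d)=\varinjlim_\rho\mathcal E_\rho$ is an
inductive limit with compact connecting maps. So it is convenient, its strong dual
is a Fr\'echet space, and each bounded set is bounded in some $\mathcal E_\rho$. By
(4.1.2), the class $C^{N,M}$ is well defined on $U\times A$ for $U$ open in a Banach
space. We write $c^\wedge(t,x)=c(t)(x)$ and $f^\vee(t)=f(t,\cdot)$.

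\begin{lemma}
For any weight sequences $M$ and $N$, a mapping $c:U\to\mathcal E$ is $C^N$ if and
only if $c^\wedge$ is $C^{N,M}$.
\end{lemma}

\begin{proof}
Let $c$ be $C^N$. Then $c$ is smooth into each $C^k(A,\R^d)$, so $c^\wedge$ is smooth.
We use the Baire argument of \cite[2.1]{KMRq}. For compact $K\subseteq U$ and
$m\ge1$ put
\[
\mathcal B_m:=\Bigl\{\frac{c^{(j)}(t)(v_1,\dots,v_j)}{m^jj!\,N_j}:
j\in\mathbb N,\ t\in K,\ \|v_i\|\le1\Bigr\}.
\]
The closed absolutely convex sets
$\{\varphi:\sup_{\mathcal B_m}|\varphi|\le m\}$ cover the dual of $\mathcal E$. So one
of them is a $0$-neighborhood. The corresponding $\mathcal B_m$ is weakly bounded,
hence bounded in some $\mathcal E_\rho$. This is the $C^{N,M}$-estimate on $K\times A$.

Conversely, let $c^\wedge$ be $C^{N,M}$, and define $\mathcal B_m$ by means of
$\partial_t^jc^\wedge$. For each $K$, some $\mathcal B_m$ is bounded in some
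$\mathcal E_\rho$. Let $\gamma$ be a smooth curve in $U$. On a compact interval, each
$s$-derivative of $c^\wedge(\gamma(s),\cdot)$ is then bounded in one and the same
$\mathcal E_\rho$. By Taylor's formula $c\circ\gamma$ is smooth. So $c$ is smooth, with
derivatives $(\partial_t^jc^\wedge)^\vee$, and the boundedness of $\mathcal B_m$ shows
that it is $C^N$.
\end{proof}

From now on $M$ is derivation closed. Let $B$ be a finite dimensional
$C^M$-manifold. By (3.2) we may realize $B$ as a closed real analytic submanifold of
some $\R^d$, and we fix such a realization. For a $C^N$-manifold $P$, let
$C^{N,M}(P\times A,B)$ consist of the mappings $f:P\times A\to B$ such that
$f\circ(c\times\Id_A)$ is $C^{N,M}$ into $\R^d$ for every $C^N$-plot $c$ in $P$.

\begin{theorem}[Exponential law]
Let $A$ and $B$ be finite dimensional $C^M$-manifolds with $A$ compact. Then
$C^M(A,B)$ is a real analytic manifold, modeled on the spaces of $C^M$-sections of
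the bundles $f^*TB$. For every weight sequence $N$ and every $C^N$-manifold $P$, the
map $c\mapsto c^\wedge$ is a bijection
\[
C^N(P,C^M(A,B))\cong C^{N,M}(P\times A,B).
\]
\end{theorem}

\begin{proof}
Let $\Pi_b$ be the orthogonal projection of $\R^d$ onto $T_bB$. The map
$(b,b')\mapsto(b,\Pi_b(b'-b))$ is a real analytic diffeomorphism from an open
neighborhood $V$ of the diagonal of $B\times B$ onto an open neighborhood $W$ of the
zero section of $TB$. Write its inverse as $(b,v)\mapsto(b,\Theta(b,v))$.

For $f\in C^M(A,B)$, the space $\mathcal E_f:=\{s\in\mathcal E:\Pi_fs=s\}$ is closed in
$\mathcal E$. It is the space of $C^M$-sections of $f^*TB$. Put
\[
U_f:=\{h\in C^M(A,B):(f,h)(A)\subseteq V\},\qquad u_f(h):=\Pi_f(h-f).
\]
Then $u_f$ is a bijection onto the open set
$\{s\in\mathcal E_f:(f,s)(A)\subseteq W\}$, with inverse $s\mapsto\Theta(f,s)$. The sets
$u_f(U_f\cap U_h)$ are open, since they are open for the supremum norm.

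Both $\Pi$ and $\Theta$ extend locally to real analytic maps on open subsets of the
ambient spaces. So (4.1.1) and (4.2) give, for every $N$ and every $c:U\to U_f$,
\[
u_f\circ c\text{ is }C^N\iff(u_f\circ c)^\wedge\text{ is }C^{N,M}
\iff c^\wedge\text{ is }C^{N,M}.\tag{1}
\]
Hence the chart changes preserve $C^N$-plots for every $N$. In particular they are
real analytic. The topology defined by this atlas is finer than that of
$C^1$-convergence, so it is Hausdorff.

If $c^\wedge$ is continuous, then $c$ locally takes its values in a single $U_f$,
because $A$ is compact. So by (1), the $C^N$-plots of $C^M(A,B)$ are exactly the maps
$c$ for which $c^\wedge$ is $C^{N,M}$. Composing with the plots of $P$ gives the
theorem.
\end{proof}

\begin{corollary}
If $M$ has moderate growth, then for all $A$ and $B$ as in {\rm(4.3)} and all
$C^M$-manifolds $P$,
\[
C^M(P,C^M(A,B))\cong C^M(P\times A,B).
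\]
The $C^M$-structure of $C^M(A,B)$ does not depend on the realization of $B$.
\end{corollary}

\begin{proof}
On Banach spaces $C^{M,M}=C^M$. Every plot $(c_1,c_2)$ in $P\times A$ factors as
$(c_1\times\Id_A)\circ(\Id,c_2)$. Hence $C^{M,M}(P\times A,B)=C^M(P\times A,B)$. The
resulting description of the plots of $C^M(A,B)$ does not involve the realization.
\end{proof}

\section{The exact regularity of diffeomorphism groups}

We first need an inverse function theorem for the mixed classes. For the class
$C^M$ on Banach spaces, see \cite{Yam}.

\begin{lemma}
Assume $(*)$. Let $F(t,z)$ be a $C^{N,M}$-mapping between Banach spaces with
$\partial_zF$ invertible. If $h$ is smooth and $F(t,h(t,x))=x$, then $h$ is $C^{N,M}$.
\end{lemma}

\begin{proof}
We estimate the Taylor series of $h$ at a point of a compact set; all constants will
be uniform on that set. Translate the point and its image to the origin, and put
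$\Sigma=(\partial_zF(0,0))^{-1}$. Then
\[
h=\Sigma x+\Phi(t,h),\qquad\Phi(t,z):=z-\Sigma F(t,z).
\]
We have $\Phi_{0,0}=\Phi_{0,1}=0$ and $\|\Phi_{a,b}\|\le C^{a+b}N_aM_b$.

Iterating this equation expresses $h_{j,k}$ as a symmetrized sum over plane rooted
trees. Such a tree has $k$ leaves carrying $\Sigma$. Each other vertex $v$ carries
some $\Phi_{a_v,b_v}$ and has $b_v\ge0$ children. Moreover
\[
\sum a_v=j,\qquad\sum(b_v-1)=k-1.
\]
Since $2a_v+b_v-1\ge1$, there are at most $2j+k$ vertices $v$. So there are at most
$C^{j+k}$ labeled trees, and each contributes at most $C^{j+k}\prod N_{a_v}M_{b_v}$.

Let $p_0$ be the number of $v$ with $b_v=0$. These have $a_v\ge1$, so $p_0\le j$.
Derivation closedness, (1.1.1), and $(*)$ give
\[
\prod_vM_{b_v}\le C^{j+k}\prod_{b_v\ge1}M_{b_v-1}\le C^{j+k}M_{k+p_0}
\le C^{j+k}N_{p_0}M_k.
\]
Finally, $N_{p_0}\prod N_{a_v}\le N_1^{p_0}N_j$ by (1.1.1).
\end{proof}

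Let $A\subseteq\R^d$ be a compact $C^M$-manifold, realized as a real analytic
submanifold. The group $G=\Diff^M(A)$ is open in $C^M(A,A)$, since it is open for
$C^1$-convergence. Its tangent space $\mathfrak g$ at the identity consists of the
$C^M$ vector fields on $A$.

As in \cite[5.6]{KMRq}, $G$ is called \emph{$C^N$-regular} if two conditions hold.
First, for each $Y\in C^N(\R,\mathfrak g)$ the equation $\partial_tg(t)=Y(t)\circ g(t)$,
$g(0)=\Id$, has a solution $g\in C^N(\R,G)$. Second, $Y\mapsto g(1)$ is $C^N$. Here
$C^N(\R,\mathfrak g)$ has the initial structure for the maps
$Y\mapsto\varphi\circ Y|_I\in C^N(I,\R)$, with $\varphi$ a continuous linear functional
and $I$ a compact interval.

\begin{theorem}
Let $M$ be derivation closed, let $N$ be any weight sequence, and let $\dim A\ge1$.
The following are equivalent:
\begin{enumerate}
\item Condition $(*)$ holds.
\item For each $C^M$-function $f:\R\times A\to\R$, the curve $f^\vee:\R\to C^M(A,\R)$
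is $C^N$.
\item Composition $G\times G\to G$ is $C^N$.
\item $G$ is a $C^N$-regular $C^N$-Lie group.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) follows from (4.2), since $(*)$ gives $C^M\subseteq C^{N,M}$.
(4)$\Rightarrow$(3) is trivial.

(1)$\Rightarrow$(4). We test with plots, using (4.3), and work in real analytic charts
of $A$. Composition is $C^N$ by (4.1.1) with $L=M$. Inversion is $C^N$ by (5.1).

For regularity, let $c:U\to C^N(\R,\mathfrak g)$ be a $C^N$-plot. Lemma (4.2), applied
to intervals and the pair $(N,N)$, shows that each $\varphi\circ c^\wedge$ is $C^{N,N}$,
hence $C^N$. So $c^\wedge:U\times\R\to\mathfrak g$ is $C^N$. By (4.2) again,
$Y(s,\tau,x):=c(s)(\tau)(x)$ is $C^{N,M}$ in $((s,\tau),x)$.

Let $\pi:\Omega\to A$ be a real analytic tubular retraction. For
$z\in C([0,1],\Omega)$ define $F(s,t;z)\in C([0,1],\R^d)$ by
\[
F(s,t;z)(\tau):=z(\tau)-\int_0^\tau t\,Y\bigl(s,t\tau',\pi(z(\tau'))\bigr)\,d\tau'.
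\]
The paths in a compact set of paths stay in a compact subset of $\Omega$. So $F$ is
$C^{N,M}$ in $((s,t),z)$. The operator $\partial_zF$ is the identity minus a Volterra
operator, so it is invertible.

Let $g(s,t,x)$ be the flow of $Y(s,\cdot,\cdot)$, which exists for all $t$ because $A$
is compact. For $x\in A$, regarded as a constant path, the unique solution of
$F(s,t;z)=x$ is $z(\tau)=g(s,t\tau,x)$. By the smooth implicit function theorem and
(5.1), $g$ is $C^{N,M}$ in $((s,t),x)$. By (4.3), $(s,t)\mapsto g(s,t,\cdot)$ is $C^N$
into $G$. This gives both conditions of regularity.

For the two converse implications assume $0\in A$, and choose a unit vector
$e\in T_0A$. Let $c_t$ be the flow of the real analytic vector field $\xi(x)=\Pi_xe$.
Then $a(t):=\langle c_t(0),e\rangle$ is real analytic, with $a(0)=0$ and $a'(0)=1$. Let
$\theta$ be as in (1.1.2).

(2)$\Rightarrow$(1). By (4.2), $\theta(t+\langle x,e\rangle)$ is $C^{N,M}$. Substitute
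$x=c_{a^{-1}(s)}(0)$. Then $\theta(t+s)$ is $C^{N,M}$ near $0$, so
\[
(j+k)!\,M_{j+k}\le|\theta^{(j+k)}(0)|\le C^{j+k+1}j!\,k!\,N_jM_k.
\]

(3)$\Rightarrow$(1). For small $\delta>0$ the map
$h(x):=\Theta\bigl(x,\delta\,\theta(\langle x,e\rangle)\xi(x)\bigr)$ belongs to $G$. The
curve $t\mapsto c_t$ in $G$ is $C^N$ by (4.3). So $h(c_t(x))$ is $C^{N,M}$. For $x$ near
$0$ we have
\[
\theta(\langle x,e\rangle)=\frac{\langle h(x)-x,\xi(x)\rangle}{\delta\,|\xi(x)|^2}.
\]
By (4.1.1), $\theta(\langle c_t(x),e\rangle)$ is $C^{N,M}$ near $(0,0)$. Substituting
$x=c_s(0)$, we see that $\theta(a(t+s))$ is $C^{N,M}$ near $0$.

Hence $\theta\circ a$ is $C^L$ near $0$, where $L_m:=\min_{j+k=m}N_jM_k$. This is a
weight sequence: its quotients arise by merging those of $N$ and $M$ in increasing
order. Composing with $a^{-1}$ shows that $\theta$ is $C^L$ near $0$. So
$M_m\le C^{m+1}L_m$, which is $(*)$.
\end{proof}

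Theorems (3.2), (4.3), and (5.2), with Corollary (4.4), prove the Main Theorem.

\subsection{Examples}
Take $N=M$ in (5.2). Then $\Diff^M(A)$ is a regular $C^M$-Lie group exactly when $M$
has moderate growth, for every compact $C^M$-manifold $A$ of positive dimension.

The sequence $M_k=\exp(k^{3/2})$ does not have moderate growth. But
$(j+k)^{3/2}-k^{3/2}\le j^2+j+k$, so $\Diff^M(A)$ is a regular $C^N$-Lie group for
$N_j=\exp(j^2)$.

For $M_k=\exp(k^2)$ no weight sequence $N$ satisfies $(*)$. In this case $\Diff^M(A)$
is a real analytic manifold on which composition belongs to no class $C^N$.

\end{document}
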